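\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Gaussian Channel: On Sharp Strong Data Processing, Entropy Constraints, and Relay Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong data-processing curve $F_I(t)$ of the power-constrained Gaussian channel is the supremum of $I(W;Y)$ over Markov chains $W\to X\to Y$ with $I(W;X)\le t$. Calmon, Polyanskiy, and Wu showed that it approaches the capacity $\C$ doubly exponentially fast. They located $-\log(\C-F_I(t))$ between the orders $\e^{t}$ and $\e^{4t}$, which left the true rate open.

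We determine the gap up to a constant factor. At every signal-to-noise ratio $\gamma>0$, we prove that $\C-F_I(t)=\Theta(\exp(t-\kappa\e^{2t}))$ as $t\to\infty$, where $\kappa=\frac{\pi}{\e}\frac{\sqrt{1+2\gamma}}{1+\gamma}\operatorname{arcosh}(1+\frac1\gamma)$. The same formula holds for the capacity under the entropy constraint $H(X)\le t$. The converse turns a moment-matrix method for counting mass points into a lower bound on mutual information.

We also treat the other end of the curve. As $t\to0$, we determine $t-F_I(t)$ up to a power of $t$. Its exponent is asymptotic to $\frac{\gamma}{8t}\log\frac1t$. As a consequence, the largest mutual information that survives $n$ scalar Gaussian hops is $\frac{\gamma}{8\log n}\bigl(\log\log n+\log\frac{16\e}{\gamma}+o(1)\bigr)$.
\end{abstract}

\section{Introduction}

Fix a signal-to-noise ratio (SNR) $\gamma>0$ and let
\begin{equation}
Y=\sqrt{\gamma}\,X+Z,\qquad \E[X^2]\le1, \label{eq:channel}
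\end{equation}
where $Z\sim\mathcal N(0,1)$ is independent of $X$. The capacity of this channel is $\C=\frac12\log(1+\gamma)$. Its strong data-processing curve and its entropy-constrained capacity are, respectively,
\begin{align}
F_I(t)&=\sup\{I(W;Y):\ W\to X\to Y,\ I(W;X)\le t,\ \E[X^2]\le1\}, \label{eq:FI}\\
F_H(t)&=\sup\{I(X;Y):\ H(X)\le t,\ \E[X^2]\le1\}.
\end{align}
Thus $I(W;Y)\le F_I(I(W;X))$ is the best data-processing inequality that \eqref{eq:channel} satisfies. The choice $W=X$ and the ordinary data-processing inequality give
\begin{equation}
F_H(t)\le F_I(t)\le\min\{t,\C\}. \label{eq:trivial}
\end{equation}

Calmon, Polyanskiy, and Wu~\cite{CPW} proved that the last inequality is strict for all $t>0$. For large $t$, they obtained
\begin{equation}
\exp(-c_1\e^{4t})\le \C-F_I(t)\le\exp(-c_2\e^{t}), \label{eq:CPW}
\end{equation}
where $c_1,c_2>0$ depend on $\gamma$. Our main goal is to close the gap in \eqref{eq:CPW}. Neither side turns out to have the correct order. Our second goal is to find the exact exponent of $t-F_I(t)$ for small $t$, which governs the loss of information in long chains of relays.

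\subsection{Outline and Contributions}

Sec.~\ref{sec:lit} reviews earlier work, and Sec.~\ref{sec:prelim} introduces Hermite functions whose scale is matched to the SNR. Sec.~\ref{sec:approx} uses them to prove a Parseval identity for the channel output. It also shows that a nearly Gaussian output forces a moment matrix of the input to be close to the identity.

Sec.~\ref{sec:capacity} contains the main result, Theorem~\ref{thm:main}. It states that both $\C-F_I(t)$ and $\C-F_H(t)$ are within constant factors of
\begin{equation}
\exp\left(t-\kappa\,\e^{2t}\right),\qquad
\kappa=\frac{\pi}{\e}\,\frac{\sqrt{1+2\gamma}}{1+\gamma}\,\log\frac{\sqrt{1+2\gamma}+1}{\sqrt{1+2\gamma}-1}. \label{eq:kappa}
\end{equation}
The same section shows that in dimension $d$ the exponent has order $\e^{2t/d}$.

Sec.~\ref{sec:diagonal} determines $t-F_I(t)$ and $t-F_H(t)$ up to a power of $t$ (Theorem~\ref{thm:diag}). From this we derive a two-term expansion of the information that can cross $n$ hops (Corollary~\ref{cor:relay}). Sec.~\ref{sec:conclusion} lists what remains open. Two technical lemmas are proved in the appendices.

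\subsection{Notation}

Logarithms are natural. The letters $c$ and $K$ denote positive constants that depend only on $\gamma$ and may change from line to line. The thresholds implicit in ``large $m$'', ``large $t$'', and ``small $t$'' also depend only on $\gamma$. Auxiliary variables take values in standard Borel spaces. We write $\E[X;G]$ for $\E[X\mathbf 1_G]$ and $Q(x)$ for $\PP[Z>x]$.

Relative entropy is denoted by $D$, total variation distance by $\dTV$, and Hellinger distance by $\dH$, with $\dH^2(P_1,P_2)=\int(\sqrt{\dd P_1}-\sqrt{\dd P_2})^2$. The reference input is $X_r\sim\mathcal N(0,1)$. Its output $Y_r\sim\mathcal N(0,1+\gamma)$ has density $q$, and $\|g\|_2^2=\int|g|^2q$.

\section{Literature Review}\label{sec:lit}

\subsection{Nonlinear Strong Data Processing}

The channel \eqref{eq:channel} does not contract mutual information by any fixed factor. Polyanskiy and Wu~\cite{PW16} showed that information nevertheless dissipates along a chain of $n$ such channels, at the rate $O(\log\log n/\log n)$. Their argument rests on the overlap of two shifted Gaussian densities, and they also analyzed relaying with rare, large pulses. We use both ideas in Sec.~\ref{sec:diagonal}.

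The closest work to ours is~\cite{CPW}. Besides \eqref{eq:CPW}, it shows that $-\log(t-F_I(t))$ has order $\frac1t\log\frac1t$ as $t\to0$, without matching constants. Its converse for large $t$ starts from two consequences of operating near capacity: $X$ is almost determined by $W$, and the law of $X$ puts little mass on any short interval. We keep this starting point and replace the deconvolution estimate used there for the second property.

\subsection{Entropy-Constrained Inputs}

The upper bound in \eqref{eq:CPW} comes from the Gauss quadrature inputs of Wu and Verd\'u~\cite{WV10}, whose entropy is bounded by the logarithm of their support size. Girish, Shamai, and Telatar studied $F_H$ for fixed $t$, both at low SNR~\cite{GST25} and at high SNR~\cite{GST26}. Here the SNR is fixed and $t$ varies.

\subsection{Moment Matrices and Finite Mixtures}

Our method is adapted from the work of Favano, Baniasadi, Zieder, Barletta, and Dytso~\cite{Favano26} on the binomial channel. They show that a small capacity gap keeps the output close to a reference law. A Parseval identity in channel-adapted orthogonal polynomials then transfers this closeness to a moment matrix of the input. Finally, the rank of that matrix bounds the number of mass points from below. The low-rank argument is due to Ma, Wu, and Yang~\cite{MWY}. It was applied to the amplitude-constrained Gaussian channel in~\cite{WBD} and localized in~\cite{FBD}.

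Rank cannot be used for \eqref{eq:FI}, since even an input of very small entropy may have infinite support. We use instead an upper bound on the quadratic form of the moment matrix.

\subsection{Christoffel Functions and Quadrature}

It is classical that the Christoffel function bounds the atoms of a measure with prescribed moments~\cite{Akhiezer}. Proposition~\ref{prop:converse} below is a robust version of this fact for mutual information. Hermite polynomials with Gaussian damping are familiar as eigenfunctions of Gaussian kernels. Rescaled Gauss--Hermite rules, of the type used in Proposition~\ref{prop:achieve}, were studied for numerical integration in~\cite{KS19,KOG21}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information-Theoretic Tools}

We use the inequalities $\dTV^2\le\dH^2\le D$ and the Donsker--Varadhan inequality
\begin{equation}
\E_{P_1}[g]\le D(P_1\|P_2)+\log\E_{P_2}[\e^{g}], \label{eq:DV}
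\end{equation}
valid for every $g$ that is bounded below; see~\cite{PWbook}.

\begin{lemma}\label{lem:gap}
If $W\to X\to Y$ and $\E[X^2]\le 1$, then
\begin{equation}
\C-I(W;Y)=D(P_Y\|P_{Y_r})+I(X;Y|W)+\frac{\gamma\,(1-\E[X^2])}{2(1+\gamma)}. \label{eq:gap}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The Markov property gives $I(W;Y)=I(X;Y)-I(X;Y|W)$. Moreover, $\C-I(X;Y)$ is the difference of the differential entropies of $Y_r$ and $Y$. This difference equals $D(P_Y\|P_{Y_r})+\E[\log q(Y)]-\E[\log q(Y_r)]$, and the last two terms combine into the last term of \eqref{eq:gap}.
\end{IEEEproof}

\subsection{Hermite Polynomials}

Let $h_k$ be the orthonormal polynomials of $\mathcal N(0,1)$, defined by
\begin{equation}
\sum_{k\ge0}h_k(u)\frac{s^k}{\sqrt{k!}}=\e^{us-s^2/2}, \label{eq:gen}
\end{equation}
and put $S_m(u)=\sum_{k=0}^{m-1}h_k(u)^2$.

\begin{lemma}\label{lem:hermite}
The following hold for all $m\ge1$.
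\begin{itemize}
\item \emph{Single terms.} If $u^2<4k$, then
\begin{equation}
h_k(u)^2\le \frac{S_k(u)}{k-u^2/4}. \label{eq:single}
\end{equation}
\item \emph{Size of $S_m$.} We have
\begin{equation}
-\frac{K(1+u^2)}{m}\le\log S_m(u)-\frac{u^2}{2}-\frac12\log\frac{2m}{\pi}\le\frac Km , \label{eq:Sm}
\end{equation}
where the upper bound holds for all $u$ and the lower bound holds for $u^2\le m$.
\item \emph{Quadrature.} Let $u_1,\ldots,u_m$ be the zeros of $h_m$. The sum
\begin{equation}
\sum_{i=1}^m\frac{h_j(u_i)h_k(u_i)}{S_m(u_i)} \label{eq:quad}
\end{equation}
equals $\delta_{jk}$ if $j+k<2m$, and it lies in $[-2,2]$ for all $j,k\ge0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:hermite}.
\end{IEEEproof}

\subsection{Orthogonal Functions Adapted to the Channel}

Set
\begin{equation}
\beta=\sqrt{1+2\gamma},\qquad \alpha=\frac{\beta^2+1}{2\beta},\qquad \Lambda=\frac{\beta+1}{\beta-1},\qquad \mu=\frac{\beta-1}{\beta^2+1},\qquad \omega=\Bigl(\frac{2\sqrt\beta}{\beta+1}\Bigr)^{1/2}.
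\end{equation}
Then $\alpha>1$, $\Lambda>1$, $\mu>0$, and $\kappa=\frac{\pi}{\e\alpha}\log\Lambda$. Define the bounded functions
\begin{align}
f_k(x)&=\alpha^{1/4}\,h_k(\sqrt\alpha\,x)\,\e^{-(\alpha-1)x^2/4},\\
U_l(x)&=\alpha^{1/2}\,h_l(\sqrt{2\alpha}\,x)\,\e^{-(\alpha-1)x^2/2},\\
V_l(y)&=\beta^{1/4}\,h_l(y/\sqrt\alpha)\,\e^{-\mu y^2/2}.
\end{align}

\begin{prop}\label{prop:basis}
These functions have the following properties.
\begin{itemize}
\item \emph{Orthogonality.} $\E[f_j(X_r)f_k(X_r)]=\delta_{jk}$, and $(V_l)_{l\ge0}$ is an orthonormal basis of $L^2(q)$.
\item \emph{Products.} For complex $s,s'$, let $\xi=(s+s')/\sqrt2$ and $\zeta=(s-s')/\sqrt2$. Then
\begin{equation}
\sum_{j,k\ge0}f_jf_k\frac{s^js'^k}{\sqrt{j!\,k!}}=\e^{-\zeta^2/2}\sum_{l\ge0}U_l\frac{\xi^l}{\sqrt{l!}}. \label{eq:products}
\end{equation}
In particular,
\begin{equation}
U_l=\sum_{j=0}^l\sqrt{2^{-l}\tbinom lj}\;f_jf_{l-j}. \label{eq:U}
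\end{equation}
\item \emph{Action of the channel.}
\begin{equation}
\E[V_l(Y)\mid X=x]=\omega\,\Lambda^{-l/2}\,U_l(x). \label{eq:action}
\end{equation}
\end{itemize}
\end{prop}
\begin{IEEEproof}
The substitution $u=\sqrt\alpha\,x$ shows that the $f_k$ are orthonormal. Since $2\mu+\frac1{1+\gamma}=\frac1\alpha$ and $\alpha\beta=1+\gamma$, the function $\beta^{1/2}\e^{-\mu y^2}q(y)$ is the density of $\mathcal N(0,\alpha)$. Hence the $V_l$ inherit orthonormality and completeness from the $h_l$.

By \eqref{eq:gen}, both sides of \eqref{eq:products} equal
\[
\sqrt\alpha\,\exp\Bigl(\sqrt\alpha\,x(s+s')-\frac{s^2+s'^2}{2}-\frac{(\alpha-1)x^2}{2}\Bigr).
\]
Setting $s=s'$ and comparing coefficients gives \eqref{eq:U}.

For the last property, \eqref{eq:gen} gives
\begin{equation}
\sum_{l\ge0}\Lambda^{l/2}V_l(y)\frac{\xi^l}{\sqrt{l!}}=\beta^{1/4}\exp\Bigl(\sqrt{\Lambda/\alpha}\;y\xi-\frac{\Lambda\xi^2}{2}-\frac{\mu y^2}{2}\Bigr). \label{eq:Vgen}
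\end{equation}
Completing the square shows that, for complex $z$,
\[
\E\bigl[\e^{zY-\mu Y^2/2}\mid X=x\bigr]=\frac1{\sqrt{1+\mu}}\exp\Bigl(\frac{2z\sqrt\gamma\,x+z^2-\mu\gamma x^2}{2(1+\mu)}\Bigr).
\]
The parameters satisfy
\[
\frac1{\alpha(1+\mu)}=\frac{2}{\beta+1}=1-\frac1\Lambda,\qquad \frac{\mu\gamma}{1+\mu}=\alpha-1,\qquad \frac{\gamma}{\alpha(1+\mu)^2}=\frac{2\alpha}\Lambda .
\]
Therefore the conditional mean of \eqref{eq:Vgen} given $X=x$ is
\[
\omega\sqrt\alpha\,\exp\Bigl(\sqrt{2\alpha}\,x\xi-\frac{\xi^2}{2}-\frac{(\alpha-1)x^2}{2}\Bigr)=\omega\sum_{l\ge0}U_l(x)\frac{\xi^l}{\sqrt{l!}}.
\]
The function \eqref{eq:Vgen} is bounded in $y$, locally uniformly in $\xi$. We may thus compare coefficients under the expectation, which yields \eqref{eq:action}.
\end{IEEEproof}

The two quantities
\begin{equation}
t_m=\frac12\log\frac{2\e\alpha m}{\pi},\qquad \epsilon_m=\sqrt m\,\Lambda^{-2m} \label{eq:scales}
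\end{equation}
will be, respectively, the information level and the capacity gap associated with the first $m$ functions $f_k$. Write $\bff(x)=(f_0(x),\ldots,f_{m-1}(x))^{\mathsf T}$. With $u=\sqrt\alpha\,x$, the bounds \eqref{eq:Sm} become
\begin{equation}
-\frac{K(1+x^2)}{m}\le\log\|\bff(x)\|^2-t_m-\frac{x^2-1}{2}\le\frac Km . \label{eq:fnorm}
\end{equation}
The upper bound holds for all $x$, and the lower bound holds for $\alpha x^2\le m$.

\section{On the Approximation of the Gaussian Output}\label{sec:approx}

\subsection{A Parseval Identity}

The next statement is the Gaussian counterpart of the Parseval identity in~\cite{Favano26}.

\begin{prop}\label{prop:parseval}
Let $\nu$ be a finite measure with finite support, and let $p_\nu$ be the density of its image under the channel. Then
\begin{equation}
\Bigl\|\frac{p_\nu}{q}-1\Bigr\|_2^2=\omega^2\sum_{l\ge0}\Lambda^{-l}\Bigl(\int U_l\,\dd\nu-\E[U_l(X_r)]\Bigr)^2. \label{eq:parseval}
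\end{equation}
\end{prop}
\begin{IEEEproof}
The density $p_\nu$ is a finite combination of unit-variance Gaussian densities, so $p_\nu/q-1\in L^2(q)$. Its coefficient along $V_l$ is $\int V_l\,(p_\nu-q)$. By \eqref{eq:action}, this equals $\omega\Lambda^{-l/2}(\int U_l\,\dd\nu-\E[U_l(X_r)])$. Summing the squares gives \eqref{eq:parseval}.
\end{IEEEproof}

\subsection{Stability of the Moment Matrix}

For an input $X$, let $M$ be the $m\times m$ matrix
\begin{equation}
M=\E[\bff(X)\bff(X)^{\mathsf T}].
\end{equation}
It is the identity when $X=X_r$. The capacity gap controls only the relative entropy of the output, and the $\chi^2$-divergence may be infinite. For this reason we need unbiased estimators of the entries of $M$ that are bounded both in $L^2(q)$ and uniformly.

\begin{lemma}\label{lem:estimators}
Let $w_j=\Lambda^j(j+1)^{-1/4}$. For all $j,k\ge0$, there is a function $g_{jk}$ such that $\E[g_{jk}(Y)\mid X=x]=f_j(x)f_k(x)$ and
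\begin{equation}
\|g_{jk}\|_2^2\le Kw_jw_k,\qquad \|g_{jk}\|_\infty\le Kw_jw_k. \label{eq:gnorms}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:estimators}.
\end{IEEEproof}

\begin{prop}\label{prop:matrix}
If $D(P_Y\|P_{Y_r})\le\epsilon_m$, then
\begin{equation}
|M_{jk}-\delta_{jk}|\le K\Lambda^{-(m-j)/4}\Lambda^{-(m-k)/4},\qquad 0\le j,k<m. \label{eq:matrix}
\end{equation}
\end{prop}
\begin{IEEEproof}
Let $p$ be the density of $Y$, and put $\theta_j=\sqrt{\epsilon_m}\,w_j$. Then
\begin{align}
|M_{jk}-\delta_{jk}|=\Bigl|\int g_{jk}\,(p-q)\Bigr|
&\le2\,\dH(p,q)\|g_{jk}\|_2+\dH^2(p,q)\|g_{jk}\|_\infty \label{eq:hell}\\
&\le K\bigl(\sqrt{\theta_j\theta_k}+\theta_j\theta_k\bigr), \label{eq:theta}
\end{align}
where \eqref{eq:hell} follows from $p-q=2\sqrt q(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2$ and the Cauchy--Schwarz inequality; and \eqref{eq:theta} follows from $\dH^2\le\epsilon_m$ and \eqref{eq:gnorms}. Since $m\le(j+1)(m-j)$, we have
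\[
\theta_j\le(m-j)^{1/4}\Lambda^{-(m-j)}\le K\Lambda^{-(m-j)/2}.
\]
Inserting this into \eqref{eq:theta} gives \eqref{eq:matrix}.
\end{IEEEproof}

\section{The Gap to Capacity}\label{sec:capacity}

\subsection{A Lower Bound on the Input Information}

\begin{prop}\label{prop:converse}
For large $m$, every chain $W\to X\to Y$ with $\E[X^2]\le1$ and $I(W;Y)\ge\C-\epsilon_m$ satisfies
\begin{equation}
I(W;X)\ge t_m-\frac Km .
\end{equation}
\end{prop}
\begin{IEEEproof}
The three terms on the right of \eqref{eq:gap} are nonnegative, so each is at most $\epsilon_m$. Let $X'$ be a conditionally independent copy of $X$ given $W$. Then $X'$ has the law of $X$, and $I(W;X)\ge I(X';X)$. Put $b=\sqrt{m/\alpha}$ and
\[
G=\{|X'|\le b,\ |X-X'|\le m^{-2}\}.
\]

\emph{Step 1: the complement of $G$ is negligible.} By the triangle inequality for $\dH$,
\[
\epsilon_m\ge I(X;Y|W)\ge\E\bigl[\dH^2(P_{Y|X},P_{Y|W})\bigr]\ge\frac14\E\bigl[\dH^2\bigl(\mathcal N(\sqrt\gamma X,1),\mathcal N(\sqrt\gamma X',1)\bigr)\bigr].
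\]
The last expression equals $\frac12\E[1-\e^{-\gamma(X-X')^2/8}]$. Hence
\begin{equation}
\PP[|X-X'|>m^{-2}]\le Km^4\epsilon_m\le K\e^{-cm}. \label{eq:close}
\end{equation}
Next, apply \eqref{eq:DV} to $P_Y$ and $P_{Y_r}$ with $g(y)=\frac{y^2}{4(1+\gamma)}\mathbf 1\{|y|>\sqrt\gamma\,b\}$. Since $\E[\e^{g(Y_r)}]\le1+K\e^{-cm}$, we get $\E[g(Y)]\le K\e^{-cm}$. Given $X\neq0$, the noise has the sign of $X$ with probability $\frac12$, and in that case $|Y|\ge\sqrt\gamma|X|$. Therefore
\begin{equation}
\E[X^2;|X|>b]\le K\e^{-cm}. \label{eq:tail}
\end{equation}
We also have $\E[X'^2;G^c]\le\E[X^2;|X|>b]+b^2\,\PP[G^c]$. Together with \eqref{eq:close} and \eqref{eq:tail}, this yields
\begin{equation}
\E[1+X'^2;G^c]\le K\e^{-cm}. \label{eq:bad}
\end{equation}

\emph{Step 2: a test function with mean close to one.} Let $\bfv(x')=\bff(x')/\|\bff(x')\|$ and
\begin{equation}
\Psi(x,x')=\langle\bff(x),\bfv(x')\rangle^2\,\mathbf 1\{|x'|\le b\}.
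\end{equation}
Fix $|x'|\le b$ and put $u=\sqrt\alpha\,x'$, so that $u^2\le m$. The coordinates of $\bfv=\bfv(x')$ satisfy $v_j^2=h_j(u)^2/S_m(u)\le1$. For $j\ge m/2$, the bound \eqref{eq:single} improves this to $v_j^2\le4/m$. Proposition~\ref{prop:matrix} now gives
\begin{equation}
\E[\Psi(X,x')]=\bfv^{\mathsf T}M\bfv\le1+K\Bigl(\sum_{j<m}\Lambda^{-(m-j)/4}|v_j|\Bigr)^2\le1+\frac Km . \label{eq:form}
\end{equation}

\emph{Step 3: the test function is large on $G$.} From $h_k'=\sqrt k\,h_{k-1}$ we obtain $f_k'=\sqrt{\alpha k}\,f_{k-1}-\frac{\alpha-1}{2}xf_k$. Thus $\|\bff'(x)\|\le K\sqrt m\,\|\bff(x)\|$ for $|x|\le b+1$. By Gr\"onwall's inequality, on $G$ we have
\[
\|\bff(X)-\bff(X')\|\le Km^{-3/2}\|\bff(X')\|,
\]
and so $\langle\bff(X),\bfv(X')\rangle\ge(1-Km^{-3/2})\|\bff(X')\|$. By \eqref{eq:fnorm}, it follows that on $G$
\begin{equation}
\log\Psi(X,X')\ge t_m+\frac{X'^2-1}{2}-\frac{K(1+X'^2)}{m}. \label{eq:onG}
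\end{equation}

\emph{Step 4: conclusion.} The function $\log(\frac1m+\Psi)$ is bounded. We have
\begin{align}
I(X';X)&\ge\E\Bigl[\log\Bigl(\frac1m+\Psi(X,X')\Bigr)\Bigr]-\frac Km \label{eq:c1}\\
&\ge\E\Bigl[t_m+\frac{X'^2-1}{2};\,G\Bigr]-\PP[G^c]\log m-\frac Km \label{eq:c2}\\
&\ge t_m-\frac Km, \label{eq:c3}
\end{align}
where \eqref{eq:c1} follows from \eqref{eq:form} and from \eqref{eq:DV} applied to $P_{XX'}$ and $P_X\otimes P_{X'}$; \eqref{eq:c2} follows from \eqref{eq:onG}; and \eqref{eq:c3} follows from \eqref{eq:bad} and $\E[X^2]\ge1-K\epsilon_m$.
\end{IEEEproof}

\subsection{Inputs of Small Entropy}

\begin{prop}\label{prop:achieve}
For large $m$, there is a discrete input $X$ with $\E[X^2]=1$ such that
\begin{equation}
H(X)\le t_m+\frac Km,\qquad I(X;Y)\ge\C-K\epsilon_m .
\end{equation}
\end{prop}
\begin{IEEEproof}
\emph{Step 1: a quadrature rule.} Let $x_i=u_i/\sqrt\alpha$, where $u_1,\ldots,u_m$ are the zeros of $h_m$. Let $\nu$ place mass $\|\bff(x_i)\|^{-2}$ at $x_i$. Then $\int f_jf_k\,\dd\nu$ is exactly the sum \eqref{eq:quad}. By \eqref{eq:U} and Lemma~\ref{lem:hermite}, the terms with $l<2m$ in \eqref{eq:parseval} vanish. For $l\ge2m$,
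\[
\Bigl(\int U_l\,\dd\nu-\E[U_l(X_r)]\Bigr)^2\le9\Bigl(\sum_{j=0}^l\sqrt{2^{-l}\tbinom lj}\Bigr)^2\le\frac{45}{4}\sum_{j=0}^l\frac{1}{1+(j-l/2)^2/l}\le K\sqrt l .
\]
The middle step is the Cauchy--Schwarz inequality with weights $1+(j-l/2)^2/l$, whose binomial mean is $5/4$. Proposition~\ref{prop:parseval} gives
\begin{equation}
\|p_\nu/q-1\|_2^2\le K\sum_{l\ge2m}\sqrt l\,\Lambda^{-l}\le K\epsilon_m . \label{eq:chi}
\end{equation}

\emph{Step 2: normalization.} Let $\sigma=\nu(\R)$, let $\tilde X\sim\nu/\sigma$ have output $\tilde Y$, and let $v=\E[\tilde X^2]$. Taking the inner product of $p_\nu/q-1$ with $1$ and with $y^2$ shows that
\begin{equation}
|\sigma-1|+|v-1|\le K\sqrt{\epsilon_m}. \label{eq:mass}
\end{equation}
Relative entropy is at most the $\chi^2$-divergence. Hence \eqref{eq:chi}, \eqref{eq:mass}, and \eqref{eq:fnorm} give
\begin{equation}
D(P_{\tilde Y}\|P_{Y_r})\le K\epsilon_m,\qquad H(\tilde X)=\log\sigma+\E\bigl[\log\|\bff(\tilde X)\|^2\bigr]\le t_m+\frac Km . \label{eq:tilde}
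\end{equation}

\emph{Step 3: exact power.} The constants above are uniform when the SNR ranges over $[\gamma,2\gamma]$. Carry out Steps 1 and 2 at the SNR $\gamma'=\gamma(1+1/m)$. This changes $t_m$ by $O(1/m)$ and $\epsilon_m$ by a bounded factor. Thus \eqref{eq:mass} and \eqref{eq:tilde} remain valid, with both outputs taken at SNR $\gamma'$.

Put $X=\tilde X/\sqrt v$. Then $\E[X^2]=1$, $H(X)=H(\tilde X)$, and $Y=\sqrt{\gamma/v}\,\tilde X+Z$. By \eqref{eq:mass}, we have $\gamma/v\le\gamma'$ for large $m$. Therefore
\begin{align}
\C-I(X;Y)=D\bigl(P_Y\|\mathcal N(0,1+\gamma)\bigr)&\le D\bigl(P_Y\|\mathcal N(0,1+\gamma/v)\bigr) \label{eq:a1}\\
&\le K\epsilon_m, \label{eq:a2}
\end{align}
where \eqref{eq:a1} holds because $s\mapsto D(P_Y\|\mathcal N(0,s))$ is minimized at $s=\E[Y^2]=1+\gamma$; and \eqref{eq:a2} follows from \eqref{eq:tilde} by data processing, since the channel with SNR $\gamma/v$ is a degraded version of the channel with SNR $\gamma'$.
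\end{IEEEproof}

\subsection{The Exact Rate}

\begin{theorem}\label{thm:main}
Let $\gamma>0$, and let $\kappa$ be as in \eqref{eq:kappa}. There are $c,K>0$ such that, for all large $t$,
\begin{equation}
c\,\exp\bigl(t-\kappa\e^{2t}\bigr)\le\C-F_I(t)\le\C-F_H(t)\le K\exp\bigl(t-\kappa\e^{2t}\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The middle inequality is \eqref{eq:trivial}. Extend \eqref{eq:scales} to real $m$, and let $m_\star=\frac{\pi}{2\e\alpha}\e^{2t}$. Then
\[
t_m-t=\frac12\log\frac{m}{m_\star},\qquad \epsilon_{m_\star}=\sqrt{\frac{\pi}{2\e\alpha}}\,\exp\bigl(t-\kappa\e^{2t}\bigr).
\]
Fix a constant $K_0$ that is valid in both Propositions~\ref{prop:converse} and~\ref{prop:achieve}. Put $m_+=\lceil m_\star+3K_0\rceil$ and $m_-=\lfloor m_\star-3K_0\rfloor$. For large $t$,
\[
t_{m_-}+\frac{K_0}{m_-}\le t<t_{m_+}-\frac{K_0}{m_+}.
\]
Proposition~\ref{prop:converse} then gives $\C-F_I(t)\ge\epsilon_{m_+}$, and Proposition~\ref{prop:achieve} gives $\C-F_H(t)\le K_0\epsilon_{m_-}$. Since $|m_\pm-m_\star|$ is bounded, both $\epsilon_{m_\pm}$ are within constant factors of $\epsilon_{m_\star}$.
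\end{IEEEproof}

Three comments may help in reading the result.
\begin{itemize}
\item Allowing a general auxiliary variable in place of $W=X$ reduces the gap by at most a constant factor.
\item The input of Proposition~\ref{prop:achieve} has $m$ points, but its entropy is only $\frac12\log m+O(1)$. This is why bounding entropy through support size leads to $\e^t$ rather than $\e^{2t}$.
\item We have $\kappa\sim\frac\pi\e\log\frac1\gamma$ as $\gamma\to0$ and $\kappa\sim\frac{2\pi}{\e\gamma}$ as $\gamma\to\infty$. At $\gamma=4$, $\kappa=\frac{3\pi\log2}{5\e}$.
\end{itemize}

\subsection{Vector Channels}

Define $F_I^{(d)}$ as in \eqref{eq:FI}, but with $X\in\R^d$, $Z\sim\mathcal N(0,I_d)$, and $\E\|X\|^2\le d$. In this subsection, constants may also depend on $d$.

\begin{corollary}\label{cor:vector}
For fixed $d$, as $t\to\infty$,
\begin{equation}
(\kappa-o(1))\,\e^{2t/d}\le-\log\bigl(d\,\C-F_I^{(d)}(t)\bigr)\le(d\kappa+o(1))\,\e^{2t/d}.
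\end{equation}
\end{corollary}
\begin{IEEEproof}
For the first inequality, use $d$ independent coordinates, each of entropy at most $t/d$, and apply Theorem~\ref{thm:main}.

For the second, suppose that $I(W;Y)\ge d\,\C-\epsilon_m^d$. Lemma~\ref{lem:gap} holds with $d\,\C$ and $d-\E\|X\|^2$ in place of $\C$ and $1-\E[X^2]$. The function $\prod_i g_{j_ik_i}(Y_i)$ is an unbiased estimator of $\prod_if_{j_i}(X_i)f_{k_i}(X_i)$, and both of its norms factor over $i$. Hence, by \eqref{eq:hell}, the moment matrix of $\bigotimes_i\bff(X_i)$ differs from the identity entrywise by at most $K\prod_i\Lambda^{-(2m-j_i-k_i)/4}$. As in \eqref{eq:form}, this gives $\E[\prod_i\Psi(X_i,x_i')]\le1+K/m$.

By data processing, \eqref{eq:close} and \eqref{eq:tail} hold for each coordinate. So \eqref{eq:bad} holds, with $\|X'\|^2$, for the intersection $G$ of the $d$ coordinate events. Step 4, applied to $\log(\frac1m+\prod_i\Psi)$, now yields $I(W;X)\ge d\,t_m-K/m$. This exceeds $t$ for some $m=\frac{\pi}{2\e\alpha}\e^{2t/d}+O(1)$. For that $m$, the gap is at least $\epsilon_m^d$.
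\end{IEEEproof}

\section{The Gap to the Diagonal}\label{sec:diagonal}

For $N\ge1$, let
\begin{equation}
\ell(N)=\frac{\log(2\e N)}{N},\qquad\text{so that}\qquad \ell'(N)=-\frac{\log(2N)}{N^2}. \label{eq:ell}
\end{equation}
For small $t$, let $N(t)$ be the solution of $\ell(N)=t$. As $t\to0$,
\begin{equation}
N(t)=\frac1t\Bigl(\log\frac1t+\log\log\frac1t+\log(2\e)+o(1)\Bigr).
\end{equation}

\subsection{A Quantization Lemma}

If almost no information is lost in the channel, then a coarse quantization of $X$ accounts for nearly all of $I(W;Y)$. The next lemma quantifies this.

\begin{lemma}\label{lem:quant}
Let $a\ge4$ and $\delta>0$. If $W\to X\to Y$, $\E[X^2]\le1$, and $I(W;X|Y)\le\delta\,Q(\sqrt\gamma\,a/2)$, then
\begin{equation}
I(W;Y)\le\ell(a^2-3)+(a^2-3)^{-4}+K\delta^{1/4}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\eta$ be a median of $|X|$, so that $\eta\le\sqrt2$. Put $b=a-\eta>\sqrt6$ and $J=\operatorname{sgn}(X)\lfloor|X|/b\rfloor$. We bound the two terms in
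\[
I(W;Y)\le H(J)+I(W;Y|J).
\]

\emph{Step 1: the entropy of $J$.} We have $\PP[\eta\le|X|<b]\ge\frac12-\frac16=\frac13$. Hence
\[
\E[J^2]\le\frac{\E[X^2;|X|\ge b]}{b^2}\le\frac{1-\eta^2/3}{(a-\eta)^2}\le\frac1{a^2-3}=:p,
\]
where the last inequality is equivalent to $(a\eta-3)^2\ge0$. Comparing the law of $J$ with the pmf proportional to $(p/2)^{k^2}$ on $\mathbb Z$ gives
\[
H(J)\le p\log\frac2p+\log\sum_{k\in\mathbb Z}(p/2)^{k^2}\le p\log\frac2p+p+p^4=\ell(1/p)+p^4 .
\]

\emph{Step 2: approximate conditional independence.} Let $\pi_x=P_{W|X=x}$, $\rho_y=P_{W|Y=y}$, and $r(x)=\E[\dH^2(\pi_x,\rho_Y)\mid X=x]$. Then $\E[r(X)]\le I(W;X|Y)$. The minimum of the two output densities given $x$ and $x'$ has integral $2Q(\sqrt\gamma|x-x'|/2)$. Integrating the inequality
\[
\dH^2(\pi_x,\pi_{x'})\le2\dH^2(\pi_x,\rho_y)+2\dH^2(\pi_{x'},\rho_y)
\]
against this minimum, we obtain
\begin{equation}
\dH^2(\pi_x,\pi_{x'})\le\frac{r(x)+r(x')}{Q(\sqrt\gamma\,a/2)}\qquad\text{whenever }|x-x'|\le a. \label{eq:overlap}
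\end{equation}
Generate $X^\circ$ from $J$ alone, as follows. If $J\neq0$, draw it from $P_{X|J}$. If $J=0$, draw it from the law of $X$ given $|X|\le\eta$. Then $|X-X^\circ|\le a$ and $P_{X^\circ}\le2P_X$. So \eqref{eq:overlap} gives $\E[\dH^2(\pi_X,\pi_{X^\circ})]\le3\delta$.

Now draw $W^\circ$ from $\pi_{X^\circ}$. Then $\dTV(P_{WJY},P_{W^\circ JY})\le\sqrt{3\delta}$, and the same bound holds for the marginals $P_{WJ}$ and $P_{W^\circ J}$. Since $P_{W^\circ JY}=P_{W^\circ J}P_{Y|J}$, the triangle inequality yields
\begin{equation}
\dTV(P_{WJY},P_{WJ}P_{Y|J})\le2\sqrt{3\delta}. \label{eq:tv}
\end{equation}

\emph{Step 3: from total variation to information.} Let $\imath=\log\frac{p_{Y|WJ}(Y|W,J)}{p_{Y|J}(Y|J)}$. The left side of \eqref{eq:tv} equals $\E[(1-\e^{-\imath})^+]$, which is at least $\frac12\E[\min\{\imath^+,1\}]$. Also, $\imath^+\le(1+\imath^+)\sqrt{\min\{\imath^+,1\}}$. By the Cauchy--Schwarz inequality,
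\[
I(W;Y|J)\le\E[\imath^+]\le K\delta^{1/4}\sqrt{\E[(1+\imath^+)^2]}.
\]
Both conditional densities are Gaussian mixtures and are at most $1$, so $\imath^+\le-\log p_{Y|J}(Y|J)$. For $0<z\le1$ and any real $y$,
\[
z(1-\log z)^2\le Kz^{2/3}\le K\bigl(z(1+y^2)+(1+y^2)^{-2}\bigr).
\]
Take $z=p_{Y|J}(y|J)$, integrate over $y$, and average over $J$. Since $\E[Y^2]\le1+\gamma$, this gives $\E[(1+\imath^+)^2]\le K$, and hence $I(W;Y|J)\le K\delta^{1/4}$.
\end{IEEEproof}

\subsection{The Exact Exponent}

\begin{theorem}\label{thm:diag}
Let $\gamma>0$. For all small $t>0$, with $N=N(t)$,
\begin{equation}
N^{-9}\e^{-\gamma N/8}\le t-F_I(t)\le t-F_H(t)\le N\e^{-\gamma N/8}.
\end{equation}
In particular, $-\log(t-F_I(t))\sim\frac{\gamma}{8t}\log\frac1t$ as $t\to0$.
\end{theorem}
\begin{IEEEproof}
Let $(W,X)$ be feasible in \eqref{eq:FI}, and put $a^2=N+4$ and $\delta=N^{-8}$. If $I(W;X|Y)>\delta\,Q(\sqrt\gamma\,a/2)$, then
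\[
t-I(W;Y)\ge I(W;X|Y)\ge cN^{-17/2}\e^{-\gamma N/8}.
\]
Otherwise, Lemma~\ref{lem:quant} and \eqref{eq:ell} give
\[
t-I(W;Y)\ge\ell(N)-\ell(N+1)-\frac K{N^2}\ge\frac{\log(2N)}{(N+1)^2}-\frac K{N^2}\ge\frac1{N^2}.
\]
In both cases the lower bound follows for large $N$.

For the upper bound, let $H_3(p)$ be the entropy of the pmf $(\frac p2,1-p,\frac p2)$. Since $p-p^2\le-(1-p)\log(1-p)\le p$,
\begin{equation}
\ell(1/p)-p^2\le H_3(p)\le\ell(1/p). \label{eq:H3}
\end{equation}
By \eqref{eq:ell} and \eqref{eq:H3}, we have $H_3(\frac1{N-1})\ge t$ for large $N$. Thus $H_3(p)=t$ for some $p\le\frac1{N-1}$. Let $X$ have this pmf on $\{-\sqrt{N-1},0,\sqrt{N-1}\}$, so that $\E[X^2]\le1$. Nearest-point decoding has error probability
\[
P_e\le2Q\bigl(\tfrac12\sqrt{\gamma(N-1)}\bigr)\le KN^{-1/2}\e^{-\gamma N/8}.
\]
Fano's inequality then gives $t-I(X;Y)=H(X|Y)\le H_3(P_e)\le K\sqrt N\e^{-\gamma N/8}$.
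\end{IEEEproof}

\subsection{Chains of Relays}

Consider a Markov chain $W\to X_1\to Y_1\to X_2\to\cdots\to X_n\to Y_n$. Each step $X_k\to Y_k$ is an independent use of \eqref{eq:channel}, with $\E[X_k^2]\le1$. The other steps are arbitrary, possibly randomized, maps. Let $I_n$ be the supremum of $I(W;Y_n)$ over all such chains.

\begin{corollary}\label{cor:relay}
As $n\to\infty$,
\begin{equation}
I_n=\frac{\gamma}{8\log n}\left(\log\log n+\log\frac{16\e}{\gamma}+O\Bigl(\frac{(\log\log n)^2}{\log n}\Bigr)\right). \label{eq:relay}
\end{equation}
\end{corollary}
\begin{IEEEproof}
Whenever $N=\frac8\gamma\log n+O(\log\log n)$, the number $\ell(N)$ has the expansion \eqref{eq:relay}. We compare $I_n$ with two such numbers.

For the upper bound, note that $F_I(t)/t$ is nonincreasing~\cite{CPW}. Indeed, erasing $W$ independently multiplies $I(W;X)$ and $I(W;Y)$ by the same factor. Hence $t-F_I(t)$ is nondecreasing. Let $N=\frac8\gamma(\log n-10\log\log n)$, and suppose that $I(W;Y_n)\ge\ell(N)$. Then $I(W;Y_k)\ge\ell(N)$ for every $k\le n$. Since $I(W;Y_{k+1})\le F_I(I(W;Y_k))$, Theorem~\ref{thm:diag} gives
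\[
I(W;Y_k)-I(W;Y_{k+1})\ge N^{-9}\e^{-\gamma N/8}\ge\frac{c\log n}{n}.
\]
Summing over $k<n$ contradicts $I(W;Y_1)\le\C$ when $n$ is large. Thus $I_n\le\ell(N)$.

For the lower bound, let $a^2=\frac8\gamma(\log n+3\log\log n)$ and $p=a^{-2}-(\log n)^{-3}$. Let $W=X_1$ have pmf $(\frac p2,1-p,\frac p2)$ on $\{-a,0,a\}$, and let each relay forward its nearest-point decision. Each decision is wrong with probability at most $2Q(\sqrt\gamma\,a/2)\le\e^{-\gamma a^2/8}$. So the probability of any error along the chain is at most $(\log n)^{-3}$. It follows that $\E[X_k^2]\le a^2(p+(\log n)^{-3})=1$ for all $k$. By Fano's inequality and \eqref{eq:H3},
\[
I_n\ge H_3(p)-H_3\bigl((\log n)^{-3}\bigr)\ge\ell(1/p)-\frac{K}{(\log n)^{2}}.
\]
Since $1/p=a^2+o(1)$, this proves \eqref{eq:relay}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have determined how the strong data-processing curve of the scalar Gaussian channel approaches both of its trivial upper bounds. The gap to capacity is $\exp(t-\kappa\e^{2t})$ up to a constant factor, and the gap to the diagonal is $\exp(-\gamma N(t)/8)$ up to a power of $t$. In both regimes, the entropy-constrained capacity obeys the same estimates.

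The constant factor in Theorem~\ref{thm:main} and the polynomial factor in Theorem~\ref{thm:diag} remain open. For $d\ge2$, Corollary~\ref{cor:vector} gives the order of the exponent but leaves its coefficient undetermined within a factor of $d$.

\appendices

\section{Proof of Lemma~\ref{lem:hermite}}\label{app:hermite}

We use the following classical facts~\cite[Chs.~III and~V]{Szego}:
\begin{itemize}
\item $h_k'=\sqrt k\,h_{k-1}$ and $\sqrt{k+1}\,h_{k+1}=uh_k-\sqrt k\,h_{k-1}$;
\item the Christoffel--Darboux formula $S_k=\sqrt k\,(h_k'h_{k-1}-h_{k-1}'h_k)$;
\item the function $\psi=h_m\e^{-u^2/4}$ solves $\psi''+(m+\frac12-\frac{u^2}4)\psi=0$;
\item the zeros $u_i$ of $h_m$ are real, simple, and symmetric about $0$, and the Gauss rule with weights $1/S_m(u_i)$ integrates every polynomial of degree less than $2m$ exactly against $\mathcal N(0,1)$.
\end{itemize}

\emph{Single terms.} The first fact gives $h_{k-1}'=uh_{k-1}-\sqrt k\,h_k$. Substituting this into the second, we get
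\begin{equation}
S_k=h_k'^2-uh_k'h_k+kh_k^2=\Bigl(h_k'-\frac u2h_k\Bigr)^2+\Bigl(k-\frac{u^2}4\Bigr)h_k^2, \label{eq:CD}
\end{equation}
which implies \eqref{eq:single}.

\emph{Size of $S_m$.} Let $\Xi=\psi'^2+(m+\frac12-\frac{u^2}4)\psi^2$. By \eqref{eq:CD} and the differential equation,
\[
\e^{-u^2/2}S_m=\Xi-\frac{\psi^2}{2},\qquad \Xi'=-\frac u2\psi^2 .
\]
Hence $\e^{-u^2/2}S_m(u)\le\Xi(0)$ for all $u$. For $u^2\le m$, we have $\psi^2\le\frac4{3m}\Xi$, and so $|(\log\Xi)'|\le\frac{2|u|}{3m}$. On this range, therefore,
\[
\e^{-u^2/2}S_m(u)\ge\Bigl(1-\frac2{3m}\Bigr)\e^{-u^2/(3m)}\,\Xi(0).
\]
Finally, $\Xi(0)=m\,h_{m-1}(0)^2+(m+\frac12)h_m(0)^2$. Here $h_{2k}(0)^2=4^{-k}\binom{2k}k$ and $h_{2k+1}(0)=0$. Stirling's formula gives $\Xi(0)=\sqrt{2m/\pi}\,(1+O(1/m))$, and \eqref{eq:Sm} follows.

\emph{Quadrature.} The case $j+k<2m$ is the exactness of the Gauss rule. For the uniform bound, the Cauchy--Schwarz inequality reduces the claim to the case $j=k\ge m$.

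For $u\ge2\sqrt m$, induction on the recurrence gives $1=h_0(u)\le h_1(u)\le\cdots\le h_m(u)$. In particular, $u_i^2<4m$ for all $i$. For $u^2<4m$ and $k\ge m$, the bound \eqref{eq:single} gives
\[
\frac{S_{k+1}(u)}{k+1-u^2/4}=\frac{S_k(u)+h_k(u)^2}{k+1-u^2/4}\le\frac{S_k(u)}{k-u^2/4}.
\]
Using \eqref{eq:single} once more, we get $h_k(u)^2\le S_m(u)/(m-u^2/4)$. By the symmetry of the zeros,
\[
\sum_{i}\frac{h_k(u_i)^2}{S_m(u_i)}\le\sum_i\frac1{m-u_i^2/4}=\frac2{\sqrt m}\sum_i\frac1{2\sqrt m-u_i}=\frac{2}{\sqrt m}\,\frac{h_m'(2\sqrt m)}{h_m(2\sqrt m)}=\frac{2h_{m-1}(2\sqrt m)}{h_m(2\sqrt m)}\le2 .
\]

\section{Proof of Lemma~\ref{lem:estimators}}\label{app:estimators}

With $\xi$ and $\zeta$ as in Proposition~\ref{prop:basis}, define the functions $g_{jk}$ by
\begin{equation}
\sum_{j,k\ge0}g_{jk}(y)\frac{s^js'^k}{\sqrt{j!\,k!}}=\Gamma_{s,s'}(y):=\frac{\e^{-\zeta^2/2}}{\omega}\sum_{l\ge0}\Lambda^{l/2}V_l(y)\frac{\xi^l}{\sqrt{l!}}.
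\end{equation}
Each $g_{jk}$ is a finite real combination of the $V_l$, and $g_{jk}=g_{kj}$. By \eqref{eq:action} and \eqref{eq:products}, its conditional mean given $X=x$ is $f_j(x)f_k(x)$. For any radii $r,r'>0$, Cauchy's formula reads
\begin{equation}
g_{jk}=\sqrt{j!\,k!}\;\operatorname*{avg}_{|s|=r,\ |s'|=r'}\ s^{-j}s'^{-k}\,\Gamma_{s,s'}. \label{eq:cauchy}
\end{equation}
We also use Stirling's bound in the form
\begin{equation}
j!\,\e^{j+1}(j+1)^{-j}\le K\sqrt{j+1}. \label{eq:stirling}
\end{equation}

\emph{The uniform bound.} Maximize the modulus of \eqref{eq:Vgen} over real $y$, and use $\frac1{\alpha\mu}-1=\Lambda$. This gives
\begin{align*}
|\Gamma_{s,s'}(y)|&\le K\exp\Bigl(\frac{\Lambda^2}2(\operatorname{Re}\xi)^2+\frac\Lambda2(\operatorname{Im}\xi)^2+\frac12(\operatorname{Im}\zeta)^2\Bigr)\\
&\le K\prod_{z=s,s'}\exp\Bigl(\frac{\Lambda^2}2|z|^2-\frac{\Lambda^2-\Lambda}2(\operatorname{Im}z)^2\Bigr),
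\end{align*}
where the second line holds because $(s,s')\mapsto(\xi,\zeta)$ is a real orthogonal map and $\Lambda>1$. The average of $\e^{-c(\operatorname{Im}z)^2}$ over $|z|=r$ is at most $K/r$. Choose $r^2=(j+1)/\Lambda^2$ and $r'^2=(k+1)/\Lambda^2$. By \eqref{eq:stirling}, the variable $s$ contributes to \eqref{eq:cauchy} a factor of at most
\[
K\sqrt{j!}\;r^{-j-1}\e^{(j+1)/2}\le K\Lambda^j(j+1)^{-1/4}=Kw_j .
\]
In the same way, $s'$ contributes at most $Kw_k$. This proves the second bound in \eqref{eq:gnorms}.

\emph{The $L^2$ bound.} Assume $j\ge k$, and now choose $r^2=(j+1)/\Lambda$ and $r'^2=(k+1)/\Lambda$. Let $(s_1,s_1')$ and $(s_2,s_2')$ be two points of the torus in \eqref{eq:cauchy}, with associated variables $\xi_i,\zeta_i$. Then $|\xi_i|^2+|\zeta_i|^2=(j+k+2)/\Lambda$. In $L^2(q)$, we have
\begin{align}
\omega^2\bigl|\langle\Gamma_{s_1,s_1'},\Gamma_{s_2,s_2'}\rangle\bigr|
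&\le\exp\Bigl(\Lambda\operatorname{Re}(\xi_1\bar\xi_2)+\frac{|\zeta_1|^2+|\zeta_2|^2}2\Bigr) \label{eq:b1}\\
&=\exp\Bigl(j+k+2-\frac\Lambda2|\xi_1-\xi_2|^2-\frac{\Lambda-1}2\bigl(|\zeta_1|^2+|\zeta_2|^2\bigr)\Bigr)\notag\\
&\le\exp\Bigl(j+k+2-c\bigl(|s_1-s_1'|^2+|s_2-s_2'|^2+|s_1-s_2|^2\bigr)\Bigr), \label{eq:b2}
\end{align}
where \eqref{eq:b1} follows from the orthonormality of the $V_l$; and \eqref{eq:b2} follows from $s_i-s_i'=\sqrt2\,\zeta_i$ and $\sqrt2\,(s_1-s_2)=\xi_1-\xi_2+\zeta_1-\zeta_2$.

If $|z'|=\varrho'$, the average of $\e^{-c|z-z'|^2}$ over $|z|=\varrho$ is at most $K(\varrho\varrho')^{-1/2}$. This is because $|z-z'|^2\ge2\varrho\varrho'(1-\cos\vartheta)$, where $\vartheta$ is the angle between $z$ and $z'$. Averaging \eqref{eq:b2} over $s_1'$, then $s_2'$, and then $s_2$ therefore produces a factor of at most $K(rr')^{-1}r^{-1}$. By \eqref{eq:cauchy} and \eqref{eq:stirling},
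\[
\|g_{jk}\|_2^2\le K\,\frac{j!\,k!\,\e^{j+k+2}}{r^{2j}r'^{2k}}\cdot\frac1{r^2r'}\le\frac{K\Lambda^{j+k}}{\sqrt{j+1}}\le Kw_jw_k,
\]
where the last step uses $j\ge k$. This is the first bound in \eqref{eq:gnorms}.

\end{document}
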